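\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\vk}{\varkappa}
\newcommand{\Th}{\Theta}
\newcommand{\tT}{\widetilde\Theta}
\newcommand{\bU}{\bar U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sh}{\mathsf h}
\newcommand{\se}{\mathsf e}
\newcommand{\spp}{\mathsf p}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

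\begin{document}
\title[Stability of slow MHD shocks]{Stability of weak planar shocks of intermediate families\\ and of slow magnetohydrodynamic shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow shocks of viscous magnetohydrodynamics belong to an intermediate characteristic family, and in three dimensions they lie outside the existing stability theory. We prove that weak slow shocks are nonlinearly stable in $\R^3$ when the magnetic field is nearly normal to the front and the ratio of the Alfv\'en speed to the sound speed exceeds one and avoids a finite set. In $\R^2$ we prove stability for almost all values of the parameters. Both results follow from a theorem on weak Lax shocks of any family in symmetric hyperbolic-parabolic systems. It needs no spectral or multiplicity assumption, and it holds also on strips, uniformly in the width. The main tools are an antiderivative adapted to the transversal frequency, monotone weights, and a virial identity for the glancing waves.
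\end{abstract}
\maketitle

\section{Introduction and main theorems}

A magnetized gas carries two kinds of compressive shocks, fast and slow. In the barotropic approximation its density $\rho>0$, velocity $v$ and magnetic field $h$ solve
\begin{align}\label{MHD}\begin{aligned}
\rho_t+\dv(\rho v)&=0,\\
(\rho v)_t+\dv(\rho v\otimes v-h\otimes h)+\na\big(p(\rho)+\tfrac12|h|^2\big)&=\mu\Delta v+(\mu+\mu')\na\dv v,\\
h_t+\pa_j(v_jh-h_jv)&=\nu\Delta h,\qquad \dv h=0,
\end{aligned}\end{align}
where $p$ is smooth, $p'>0$, and $\mu$, $2\mu+\mu'$, $\nu$ are positive constants. Repeated indices are summed. This is an example of a system
\begin{equation}\label{sys}
U_t+\pa_jF^j(U)=B^{jk}\pa_j\pa_kV(U),\qquad \Gamma^j\pa_jU=0,\qquad U\in\R^n,
\end{equation}
with smooth $F^j,V$ and constant matrices $B^{jk},\Gamma^j$. We work on the domain
\[(x,y)\in\Omega=\R\times\mathbb T_L^{d-1},\qquad d\ge2,\quad 1\le L\le\infty,\]
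where $\mathbb T_L$ is the circle of length $L$ and $\mathbb T_\infty=\R$. A \emph{planar shock profile} is a solution
\[U=\bU(x-st),\qquad \bU(\pm\infty)=U_\pm.\]

A fast shock is \emph{extreme}: no wave leaves it on the upstream side. A slow shock belongs to an \emph{intermediate} family. Waves leave it on both sides, and some oblique waves, called \emph{glancing}, travel along the front. In $\R^3$ the characteristics of \eqref{MHD} also cross in a way that the Evans function theory cannot handle. For this reason the stability of slow shocks was left open by Nguyen \cite[Section 1]{Ng}, even under a spectral assumption. In this paper we prove the stability of weak shocks of intermediate families under explicit algebraic conditions, and we verify these conditions for slow shocks.

Our starting point is the work of Chae, Choi, Kang and Lee \cite{CCKL} on Keller-Segel fronts in a thin strip. They write the perturbation as $u=\dv\vp$ and estimate the vector antiderivative $\vp$. A monotone weight turns transport into dissipation, and the Poincar\'e inequality in $y$ absorbs the transversal coupling. We keep these three steps. The Poincar\'e inequality now disposes only of large transversal frequencies. For the others we exploit the freedom in the choice of $\vp$.

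\subsection{Main Theorems}
Fix an integer $\ell>d/2+2$. We call a profile \emph{stable} if there are constants $M_*,C_0>0$, independent of $L$, with the following property. Let $U_0=\bU+\dv\vp_0$ satisfy $\Gamma^j\pa_jU_0=0$ and
\[M_0:=\|\vp_0\|_{L^2(\Omega)}^2+\|\dv\vp_0\|_{H^\ell(\Omega)}^2\le M_*.\]
Then \eqref{sys} has a unique global solution $U=\bU(x-st)+u(x-st,y,t)$ with $U|_{t=0}=U_0$ and $u\in C([0,\infty);H^\ell)$, and
\begin{equation}\label{main}
\sup_{t\ge0}\|u\|_{H^\ell}^2+\int_0^\infty\|u\|_{H^\ell}^2\,dt\le C_0M_0,\qquad \lim_{t\to\infty}\|u(t)\|_{H^\ell}=0.
\end{equation}

For a state $U_*$ of \eqref{MHD} we put
\[c=\sqrt{p'(\rho)},\qquad b=|h|/\sqrt\rho,\qquad g=\rho\,p''(\rho)/p'(\rho).\]
The first two theorems concern slow shocks.

\begin{theorem}\label{thm3}
Let $d=3$. For each $g\ge0$ there is a finite set $\mathcal E\subset(1,\sqrt{g+3})$ with the following property. Suppose that at $U_*$ the field $h$ is parallel to the $x$-axis, $b>c$ and $b/c\notin\mathcal E$. Then every slow Lax shock of \eqref{MHD} with end states sufficiently close to $U_*$, parallel or oblique, has a stable profile.
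\end{theorem}

\begin{theorem}\label{thm2}
Let $d=2$ and $v,h\in\R^2$. For each ratio $b/c\ne1$, for all but finitely many angles between $h$ and the $x$-axis, and then for all but finitely many values of $g$, every slow Lax shock of \eqref{MHD} with end states sufficiently close to $U_*$ has a stable profile.
\end{theorem}

We turn to the general system near a state $U_*$. We write $\xi=(k,\eta)\in\R\times\R^{d-1}$.
\begin{enumerate}
\item[(H1)] $S=dV$ is symmetric and positive definite. There is a smooth matrix $\Phi(U)$ such that $SA^j$ is symmetric, where $A^j=dF^j+\Phi\Gamma^j$. Smooth solutions of $U_t+A^j\pa_jU=B^{jk}\p_j\pa_kV$ preserve the constraint $\Gamma^j\pa_jU=0$. We put $A(\xi)=\xi_jA^j$.
\item[(H2)] There is an orthogonal projection $P$ such that the matrices $B^{jk}=PB^{jk}P$ are symmetric and $\xi_j\xi_kB^{jk}$ is positive definite on the range of $P$ for $\xi\neq0$. For $\xi\ne0$, no eigenvector $X$ of $A(\xi)$ at $U_*$ satisfies $PSX=0$.
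\item[(H3)] $A(\xi)$ has an eigenvalue $a(U,\xi)$ that is simple at $(U_*,e_1)$, with value $a_*$ and unit eigenvector $r$. At this point $\na_Ua\cdot r>0$, and the Hessian $\na_\eta^2a$ is positive or negative definite.
\item[(H4)] Let $\fh(X)=S(A^1-a_*)X\cdot X$ at $U_*$. If $\eta\ne0$ and $\omega$ is an eigenvalue of $A(k,\eta)$ at $U_*$ with eigenspace $\cK$, then one of the following holds.
\begin{enumerate}
\item[(a)] $\fh$ is definite on $\cK$.
\item[(b)] Some $X\in\cK$ with $\fh(X)\ne0$ extends to a smooth family of eigenvectors for nearby $(U,\xi)$, and $\fh$ is definite on the $\fh$-orthogonal complement of $X$ in $\cK$.
\item[(c)] $\omega$ is simple, $\pa_k\omega=a_*$, $\pa_k^2\omega\neq0$ and $\na_U\omega\cdot r\ne0$.
\end{enumerate}
\end{enumerate}
For a profile we put $\ep=|U_+-U_-|$ and $m=|\bU'|$. We call it \emph{$(\delta,K)$-weak} if $m>0$ and
\begin{align}\label{weak}\begin{gathered}
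|\bU-U_*|+|s-a_*|+|\bU'/m+r|\le\delta,\\
m\le K\ep^2,\qquad \int_\R m\le K\ep,\qquad |\bU^{(j)}|\le Km\quad(2\le j\le\ell+2).
\end{gathered}\end{align}
These are the usual properties of small-amplitude Lax profiles (see Section \ref{exist}).

\begin{theorem}\label{thmgen}
Assume {\rm(H1)--(H4)}. For every $K$ there is $\delta_0>0$ such that every $(\delta,K)$-weak profile with $\delta\le\delta_0$ is stable.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For a simple eigenvalue, (a) says that the normal group velocity $\pa_k\omega$ differs from the shock speed. Condition (c) says that the frequency of a glancing wave changes across the shock. Condition (b) admits the crossing of the Alfv\'en wave with waves that move in the opposite direction. For an extreme family $\fh$ is semidefinite and (a) follows from (H3), so the point of the theorem lies in the other families.
\item In $\R^3$ every $u_0\in L^1\cap H^\ell$ is a divergence, with $\vp_0=\na\Delta^{-1}u_0\in L^2$. Thus Theorem \ref{thm3} covers all perturbations that are small in $L^1\cap H^\ell$. In $\R^2$ and on strips, $u_0=\dv\vp_0$ is a zero mass condition, as in \cite{CCKL}.
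\item A restriction on the amplitude is to be expected, since slow shocks of finite strength can be unstable \cite{FT,BMZ}. We do not treat the exceptional parameters, nor slow shocks in $\R^3$ that are far from parallel. We do not claim that (H4) is necessary.
\end{enumerate}
\end{remark}

Section \ref{backg} introduces the antiderivative and two lemmas on the symbol. Section \ref{res} contains the central estimate, which is uniform in all frequencies. Theorem \ref{thmgen} is proved in Section \ref{gen}, and Theorems \ref{thm3} and \ref{thm2} in Section \ref{mhd}.

We close with earlier work. In one dimension the antiderivative method for systems goes back to Matsumura and Nishihara \cite{MN} and to Goodman \cite{Go}, who introduced the monotone weight. Weak shocks of every family, including those of MHD, are stable in one dimension by \cite{HZ,MZ}.

In several dimensions Zumbrun \cite{Zu} deduced nonlinear stability from an Evans function condition when the characteristics have constant multiplicity. Nguyen \cite{Ng}, building on \cite{MeZ,GMWZ}, extended this conditional result to a class that contains the fast MHD shocks but not the slow ones. For weak shocks, spectral stability was proved by Freist\"uhler and Szmolyan \cite{FS} for extreme families with Laplacian viscosity. Strictly parabolic systems within Zumbrun's framework are also treated in \cite[Section 5]{PZ}. For gas dynamics, where all shocks are extreme, there is numerical evidence at finite amplitude \cite{HLZ}. Nonlinear stability of weak shocks is due to Wang and Wang \cite{WW} on $\R\times\mathbb T^2$, and recently to Huang and Xu \cite{HX} in $\R^3$ for data in $H^3\cap\dot H^{-1}$. We are not aware of an earlier proof that a slow MHD shock is stable in $\R^2$ or $\R^3$.

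Several of our ingredients are classical. The coupling condition in (H2) is that of Shizuta and Kawashima \cite{SK}, the Hessian condition in (H3) is M\'etivier's \cite{Me}, and (a) is the totally nonglancing condition of \cite{MeZ}. The block reduction follows Kreiss \cite{Kr}. The virial identity is modelled on Lavine's for repulsive potentials \cite{La}, and the splitting in Section \ref{gen} on Kato's smooth perturbations \cite{Kato}.

\section{Background}\label{backg}

\subsection{Existence of traveling wave solutions}\label{exist}
We recall the following result \cite{MP,Pe}; see also \cite{HZ,MZ}. Consider a one-dimensional system without constraint that satisfies (H1) and (H2). Let $a$ be a simple, genuinely nonlinear eigenvalue such that $a_*$ is not a characteristic speed of the part without diffusion. Then every Lax shock of this family with end states near $U_*$ has a profile. It lies on a one-dimensional center manifold $\bU=\mathcal U(\zeta)$, where $\mathcal U'$ is close to $r$ and
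\[\zeta'=q(\zeta)(\zeta-\zeta_-)(\zeta-\zeta_+),\qquad \zeta_+<\zeta_-.\]
The functions $\mathcal U$ and $q$ are uniformly smooth, and $q$ is bounded below by a positive constant. Hence \eqref{weak} holds with a fixed $K$, and $\delta\to0$ as $U_\pm\to U_*$.

This applies to \eqref{MHD}. In one dimension $h_1$ is a constant parameter, and the part without diffusion is the continuity equation, whose speed is $v_1\ne a_*$.

\subsection{Two lemmas on the symbol}
For a state $U$ and a speed $s$, define the symmetric matrices
\[A^0=S^{-1},\qquad H^1=(A^1-s)A^0,\qquad H^j=A^jA^0\ \ (j\ge2),\qquad H^\eta=\sum_{j\ge2}\eta_jH^j.\]
A star denotes the value at $(U_*,a_*)$. The kernel of $H^1_*$ is spanned by $S_*r$, and $H^1_*SX\cdot SX=\fh(X)$. For real $(\tau,\eta)$ consider the pencil
\[\cP(k)=\tau A^0+H^\eta+kH^1.\]

\begin{lemma}\label{inv}
There are $K_0\ge1$ and $\theta_0>0$ such that, with $\beta=K_0|\eta|>0$,
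\[\big|(\la A^0-\beta H^1+iH^\eta)^{-1}\big|\le \frac{C}{|\la|+\beta}\]
whenever $0\le\re\la\le\theta_0\beta$ and $(U,s)$ is close to $(U_*,a_*)$.
\end{lemma}
\begin{proof}
Choose a basis in which
\[A^0_*=I,\qquad H^1_*=\begin{pmatrix}0&0\\0&\Lambda\end{pmatrix},\qquad H^\eta_*=\begin{pmatrix}\alpha&Y^t\\Y&H_\sharp\end{pmatrix},\]
with $\Lambda$ invertible. Then $a(U_*,1,\eta)=a_*+\alpha-Y^t\Lambda^{-1}Y+O(|\eta|^3)$. By (H3), $Y^t\Lambda^{-1}Y\ne0$ for $\eta\neq0$. We have $\det\cP_*(k)=\Sigma\det(\tau+H_\sharp+k\Lambda)$, where
\begin{equation}\label{schur}
\Sigma=\tau+\alpha-Y^t(\tau+H_\sharp+k\Lambda)^{-1}Y.
\end{equation}
Let $|\eta|=1$ and $k=iK_0$ with $K_0$ large. The inverse in \eqref{schur} exists and is $O(1/K_0)$, uniformly in $\tau$. So $\Sigma\ne0$ if $|\tau+\alpha|\ge1$. If $|\tau+\alpha|\le1$, then
\[\operatorname{Im}\Sigma=K_0^{-1}Y^t\Lambda^{-1}Y+O(K_0^{-2})\ne0.\]
Thus $i\cP_*(i\beta)=i\tau A_*^0-\beta H_*^1+iH_*^\eta$ is invertible for all real $(\tau,\eta)\ne0$, the case $\eta=0$ being obvious. Homogeneity and compactness finish the proof.
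\end{proof}

\begin{lemma}\label{block}
Let $(\tau_0,\eta_0)$ be a real unit vector. For $(U,s,\tau,\eta)$ near the base point $(U_*,a_*,\tau_0,\eta_0)$ there is a smooth real invertible matrix $T$ such that $T^tH^1T$ and $T^t(\tau A^0+H^\eta)T$ are block diagonal. Each pair $(\sh,\se)$ of corresponding blocks is of one of three types:
\begin{enumerate}
\item[(i)] $\sh$ is semidefinite at the base point;
\item[(ii)] $\sh$ is invertible, and $\sh^{-1}\se$ has no real eigenvalue at the base point;
\item[(iii)] $\eta_0\ne0$, $\sh$ is invertible, and $-\sh^{-1}\se=\begin{pmatrix}k_0&1\\ \spp&k_0\end{pmatrix}$, where $\spp=0$ and $\na_U\spp\cdot r\ne0$ at the base point.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{schur}, at the base point $\det\cP(k)$ has degree $n-1$ if $\tau_0+\alpha\ne0$, and degree $n-2$ otherwise. Choose a real $k_1$ with $\cP(k_1)$ invertible. The matrix $\cP(k_1)^{-1}H^1$ is symmetric for the form $\cP(k_1)$. Its nonzero eigenvalues are the numbers $1/(k_1-k)$ with $\det\cP(k)=0$.

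Divide its spectrum at the base point into groups: one for each real eigenvalue, and one for all the nonreal eigenvalues. The corresponding real spectral subspaces continue smoothly. They are mutually orthogonal for $\cP(k_1)$ and for $H^1$, hence for the whole pencil. This gives a block decomposition, in which the nonreal group is of type (ii). The eigenvalue zero gives a block of size one or two in which $\sh$ is singular. It is of type (i).

Now let $k$ be a real root. Then $\ker\cP(k)=S\cK$, where $\cK$ is the eigenspace of $A(k,\eta_0)$ for $\omega=a_*k-\tau_0$. If $\eta_0=0$, then (a) holds automatically. A Jordan chain can start only at a vector that is $\fh$-orthogonal to all of $\cK$. So in cases (a) and (b) the block is $S\cK$ at the base point, and in case (a) it is of type (i).

In case (b) let $\omega(U,k,\eta)$ be the eigenvalue of the smooth family $X$. Since $\pa_k\omega-a_*=\fh(X)/(SX\cdot X)\neq0$, we can solve $\tau+\omega-sk=0$ smoothly for $k$. This gives a smooth vector $SX\in\ker\cP(k)$. Its $H^1$-orthogonal complement in the block is orthogonal to it for the whole pencil. The block therefore splits into two blocks of type (i).

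In case (c) the root is exactly double and the kernel is a line. Hence $-\sh^{-1}\se=k_0+Z$ is a $2\times2$ matrix with $\operatorname{tr}Z=0$ and $Z^2=\spp$, and $Z$ is nilpotent and nonzero at the base point. A basis $(Zw,w)$ with $Zw\neq0$ gives the form (iii). Near the root, $(k-k_0)^2-\spp$ and $\tau+\omega-sk$ differ by a nonvanishing smooth factor. Differentiating along $r$ at the base point, we see that $\na_U\spp\cdot r$ is a nonzero multiple of $\na_U\omega\cdot r$.
\end{proof}

\subsection{The antiderivative}
From now on we use the variable $z=x-st$, with $\pa_1=\pa_z={}'$, and coefficients are evaluated at $\bU(z)$ unless stated otherwise. Let $J^1=dF^1(\bU)-s$ and $J^j=dF^j(\bU)$ for $j\ge2$. The perturbation satisfies
\begin{equation}\label{ueq}
u_t+\pa_j(J^ju)-B^{jk}\pa_j\pa_k(Su)=\dv N,
\end{equation}
where
\[N^j=-\big(F^j(\bU+u)-F^j(\bU)-dF^j(\bU)u\big)+B^{jk}\pa_k\big(V(\bU+u)-V(\bU)-Su\big).\]
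Since \eqref{ueq} is in divergence form, $u=\dv\vp$ with $\vp\in L^2$ holds for as long as it holds at $t=0$ and the solution exists.

Take the Fourier transform in $y$, so that $\na=(\pa_z,i\eta)$. With $\beta=K_0|\eta|$ we define
\[D=\pa_z+\beta,\qquad D^{-1}f(z)=\int_{-\infty}^ze^{-\beta(z-z')}f(z')\,dz'.\]
For $\eta=0$ we interpret $\pa_1D^{-1}$ as the identity, and $\beta D^{-1}$ and $\pa_jD^{-1}$ ($j\ge2$) as zero. With $\|\cdot\|$ the norm of $L^2(\R)$, we have
\begin{equation}\label{D}
\|\na D^{-1}f\|\le\|f\|,\quad \|\beta D^{-1}f\|\le\|f\|,\quad \sup|D^{-1}f|\le\|f\|_{L^1},\quad\sqrt\beta\|D^{-1}f\|\le\|f\|_{L^1}.
\end{equation}
Our unknowns are
\[\Psi=D^{-1}\dv\vp,\qquad \Th=S\Psi.\]
Thus $D\Psi=u$ and $\|\Psi\|\le\|\vp\|$. This amounts to replacing $\vp$ by the particular antiderivative $(\Psi,-iK_0\frac{\eta}{|\eta|}\Psi)$.

The product rule gives $Su=D\Th-S'A^0\Th$ and
\[D^{-1}\pa_j(J^jD\Psi)=J^j\pa_j\Psi+D^{-1}\big((\beta J^1-iJ^\eta)'\Psi\big),\qquad J^\eta=\sum_{j\ge2}\eta_jJ^j.\]
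The function $\Psi$ inherits the constraint $\Gamma^j\pa_j\Psi=0$ from $u$. We may therefore replace $dF^j$ by $A^j$ in the term $J^j\pa_j\Psi$, and \eqref{ueq} becomes
\begin{equation}\label{Teq}
A^0\Th_t=\cL\Th+D^{-1}\dv N,\qquad \cL\Th=-H^j\pa_j\Th+B^{jk}\pa_j\pa_k\Th-\cR\Th,
\end{equation}
where
\begin{equation}\label{R}
\cR\Th=H^1E\Th+\beta D^{-1}(G\Th)+B^{jk}\pa_j\pa_kD^{-1}(E_1\Th).
\end{equation}
Here $E=S(A^0)'$, $E_1=S'A^0$ and $G=(J^1-iJ^\eta/\beta)'A^0$, with $G=0$ if $\eta=0$. These matrices and their first derivatives are $O(m)$, uniformly in $\eta$. The constraint is not used again in the linear analysis.

\subsection{Main proposition for Theorem \ref{thmgen}}
For fixed $\eta$ and $\la=\gamma+i\tau$ with $\gamma>0$ we write
\begin{gather*}
\|f\|_j^2=\sum_{i\le j}\|\na^if\|^2,\qquad \|f\|_m^2=\int_\R m|f|^2\,dz,\\
\tn f^2=\gamma\|f\|^2+\|\na f\|^2+\|f\|_m^2.
\end{gather*}
Let $\tn\cdot_*$ be the dual norm of $\tn\cdot$. Then
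\begin{equation}\label{dual}
\tn f_*\le\|m^{-1/2}f\|,\qquad \tn f_*\le\gamma^{-1/2}\|f\|,\qquad \tn{\pa_jf}_*\le\|f\|.
\end{equation}
By \eqref{weak},
\begin{equation}\label{m}
\|f\|_m\le C\ep\|f\|,\qquad \|f\|\le C\ep\|m^{-1/2}f\|,\qquad \|f\|_{L^1}\le C\sqrt\ep\,\|m^{-1/2}f\|.
\end{equation}
Constants $C$ depend on the system and on $K$, but not on $\ep,\delta,\la,\eta$. Constants $C_\ep$ may also depend on the profile. Note that $\ep\le2\delta$.

\begin{proposition}\label{lin}
If $\delta$ is small, then for every $\eta$ the solution of $A^0\Th_t=\cL\Th$ satisfies
\[\int_0^\infty\big(\|\na\Th\|^2+\|\Th\|_m^2\big)\,dt\le C_\ep\|\Th(0)\|_2^2.\]
\end{proposition}

\section{Uniform in frequency estimate}\label{res}

We measure source terms in the norm
\[[f]=\|f\|_1+\inf\big\{\tn{f_0}_*+\|m^{-1/2}f_1\|:\ f=f_0+\beta D^{-1}f_1\big\}.\]
Proposition \ref{lin} will follow from the next one.

\begin{proposition}\label{resolvent}
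If $\delta$ is small, then for all $\eta$, all $\la$ with $\re\la>0$, and all $\Th\in H^3(\R)$,
\[\tn\Th\le\ep^{-1}\big[(\la A^0-\cL)\Th\big].\]
\end{proposition}

Suppose that this fails. Throughout this section we may then assume
\begin{equation}\label{contra}
(\la A^0-\cL)\Th=f,\qquad \tn\Th=1,\qquad [f]<\ep.
\end{equation}
We reach a contradiction in four lemmas.

\begin{lemma}\label{l1}
We have $\|\la\Th\|\le C$, $\|\na^2P\Th\|\le C\sqrt\ep$ and $\|\na\Th\|\le C(\|\na P\Th\|+\sqrt\delta)$.
\end{lemma}
\begin{proof}
By \eqref{D} and \eqref{m}, the first two terms of \eqref{R} are $O(\ep)$ in $\|\cdot\|_1$. The third is $O(\ep)$ in $L^2$ and takes values in the range of $P$. So the equation gives
\[\|\la\Th\|\le C(1+\|\na^2P\Th\|).\]
Take the real inner product of the equation with $-\Delta\Th$. The matrices $A^0,H^j$ are symmetric with derivatives $O(\ep^2)$, and $\gamma>0$. Hence
\[\|\na^2P\Th\|^2\le C\ep^2(1+\|\la\Th\|)+C\ep(1+\|\na^2P\Th\|).\]
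This proves the first two bounds.

Freezing the coefficients, we obtain $\|(\la A^0_*+H^j_*\pa_j)\Th\|\le C\sqrt\delta$. By (H2), homogeneity and compactness,
\[|\xi||X|\le C\big|(\la A^0_*+i\xi_jH^j_*)X\big|+C|\xi||PX|\qquad(\xi\in\R^d,\ \la\in\mathbb C,\ X\in\mathbb C^n).\]
The last bound follows from Plancherel's theorem.
\end{proof}

The term $\beta D^{-1}(G\Th)$ is not confined to the shock layer. The next lemma trades it for a confined term in the range of $H^1$.

\begin{lemma}\label{l2}
There is $\tT\in H^1(\R)$ with $\tn{\tT-\Th}\le C\sqrt\ep$ and
\begin{equation}\label{loc}
(\la A^0+H^j\pa_j)\tT=B^{jk}\pa_j\pa_k\Th+H^1g_0+g_1,
\end{equation}
where $\|m^{-1/2}g_0\|\le C$ and $\tn{g_1}_*+\|g_1\|\le C\sqrt\ep$.
\end{lemma}
\begin{proof}
Write $f=f_0+\beta D^{-1}f_1$ with $\tn{f_0}_*+\|m^{-1/2}f_1\|<\ep$. Put $G_1=f_1-G\Th$ and $W=D^{-1}G_1$. Then
\[(\la A^0+H^j\pa_j)\Th=B^{jk}\pa_j\pa_k\Th-H^1E\Th+\beta W+g_2,\]
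where $g_2=f_0-B^{jk}\pa_j\pa_kD^{-1}(E_1\Th)$ satisfies $\tn{g_2}_*+\|g_2\|\le C\ep$. If $\eta=0$ there is nothing more to do. Otherwise $\|m^{-1/2}G_1\|\le C$, together with \eqref{D} and \eqref{m}, yields
\[\sup|W|+\sqrt\beta\|W\|\le C\sqrt\ep,\qquad \|\na W\|+\|\beta W\|+\|W\|_m\le C\ep.\]

If $\gamma\ge\theta_0\beta$, then $\tn{\beta W}_*\le\beta\gamma^{-1/2}\|W\|\le C\sqrt\ep$. We take $\tT=\Th$, $g_0=-E\Th$ and $g_1=g_2+\beta W$.

If $\gamma<\theta_0\beta$, let $M=\beta(\la A^0-\beta H^1+iH^\eta)^{-1}$. Lemma \ref{inv} gives $|M|\le C$ and $|M'|\le Cm$, so $\tn{MW}\le C\sqrt\ep$. Since $W'=G_1-\beta W$,
\[(\la A^0+H^j\pa_j)(MW)=\beta W+H^1(MG_1+M'W).\]
We take $\tT=\Th-MW$, $g_0=-E\Th-MG_1-M'W$ and $g_1=g_2$.
\end{proof}

\begin{lemma}\label{l3}
We have $1\le C\big(\|H^1\tT\|_m+\sqrt\delta\big)$.
\end{lemma}
\begin{proof}
By \eqref{weak}, $-(H^1)'=m\,(dH^1_*[r]+O(\delta))$. The perturbation formula for a simple eigenvalue shows that the form $dH^1_*[r]$ takes the value $(S_*r\cdot r)\,\na_Ua\cdot r>0$ at the vector $S_*r$, which spans $\ker H^1_*$. Hence $dH^1_*[r]+C(H^1_*)^2$ is positive definite for large $C$. For small $\delta$ it follows that
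\[-(H^1)'X\cdot\bar X\ge m\big(C^{-1}|X|^2-C|H^1X|^2\big).\]
The real inner product of \eqref{loc} with $\tT$ now gives
\[\gamma\|\tT\|^2+\|\tT\|_m^2+\|\na P\Th\|^2\le C\big(\|H^1\tT\|_m^2+\|H^1\tT\|_m+\sqrt\ep\big).\]
We combine this with the last bound of Lemma \ref{l1}, with $\tn{\tT-\Th}\le C\sqrt\ep$, and with $\|H^1\tT\|_m\le C$. This bounds $\tn\Th^2=1$ as claimed.
\end{proof}

\begin{remark}
So far (H4) has played no role. The compression of the shock controls the component in the kernel of $H^1_*$, and it remains to show that the other components are small in the layer.
\end{remark}

\begin{lemma}\label{l4}
For every $\sigma>0$ we have $\|H^1\tT\|_m\le\sigma$ if $\delta$ is small enough.
\end{lemma}
\begin{proof}
By Lemmas \ref{l1} and \ref{l2} and by \eqref{dual},
\begin{equation}\label{ode}
H^1\tT'+i(\tau A^0+H^\eta)\tT=\tilde g,\qquad \tn{\tilde g}_*\le C,\qquad \|\tilde g\|\le C(\sqrt\ep+\sqrt\gamma).
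\end{equation}
Since $m\le K\ep^2$, multiplication by a matrix $M$ with $|M|\le C$ and $|M'|\le Cm/\ep$ is bounded for $\tn\cdot$ and for $\tn\cdot_*$. This applies to the monotone weight
\[\chi(z)=\ep^{-1}\int_{-\infty}^zm.\]
Suppose that $\sh X'+i\se X=\mathsf g$ with real symmetric $\sh,\se$, where $|\sh|\le C$ and $|\sh'|\le Cm$. Then $(\sh X\cdot\bar X)'=\sh'X\cdot\bar X+2\re(\mathsf g\cdot\bar X)$. Integrating against $\chi$, we obtain
\begin{equation}\label{weight}
\Big|\int m\,\sh X\cdot\bar X\Big|\le C\ep\,\tn X\big(\tn X+\tn{\mathsf g}_*\big).
\end{equation}
Let $\vk=|(\tau,\eta)|$. We distinguish three cases.

\smallskip
$\bullet$ Case $\vk\ge\sqrt\ep$.
The Poincar\'e inequality $|\eta|\|\Th\|\le\|\na\Th\|$ and Lemma \ref{l1} give $\vk\|\Th\|\le C$. By \eqref{m}, $\|\tT\|_m\le C\sqrt\ep$.

\smallskip
$\bullet$ Case $\gamma\ge\sqrt\ep\,\vk$.
For $X=H^1\tT$, \eqref{ode} and \eqref{dual} give $\tn{X'}_*\le C(1+\vk/\gamma)$. By \eqref{weight} with $\sh=I$ and $\se=0$, we get $\|X\|_m^2\le C\sqrt\ep$.

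\smallskip
$\bullet$ Case $\vk<\sqrt\ep$ and $\gamma<\sqrt\ep\,\vk$.
By compactness of the sphere it suffices to fix a base point as in Lemma \ref{block}, and to assume that $(\bU(z),s,\tau/\vk,\eta/\vk)$ lies within a small distance $\theta$ of it. The constants below depend on the base point but not on $\theta$. Write $\tT=TX$ and multiply \eqref{ode} by $T^t$. Since $T'=O(m)$, each block of $X$, again denoted by $X$, satisfies
\[\sh X'+i\vk\se X=\mathsf g,\qquad \tn X+\tn{\mathsf g}_*\le C,\qquad \|\mathsf g\|\le C\sqrt\ep.\]
It is enough to show that $\|\sh X\|_m$ is small for each block.

For type (i), one of the matrices $\pm\sh$ is at least $C^{-1}\sh^2-C\theta$. So \eqref{weight} gives $\|\sh X\|_m^2\le C(\ep+\theta)$.

For type (ii), the matrix $Z=-i\sh^{-1}\se$ has no imaginary eigenvalue at the base point. Hence there is a constant Hermitian matrix $Y$ with $YZ+Z^*Y\ge I$ near that point. Integrating $(YX\cdot\bar X)'$ over $\R$ gives $\vk\|X\|^2\le C$. Integrating $(|X|^2)'$ against $\chi$ then gives $\|X\|_m^2\le C\ep(1+\vk\|X\|^2)\le C\ep$.

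For type (iii) we have $\vk\le C|\eta|$, so $\vk\|X\|\le C$. Moreover $|\spp|\le C\theta$, and $\spp'$ has a fixed sign with $C^{-1}m\le|\spp'|\le Cm$. With $\sh^{-1}\mathsf g=(q_1,q_2)$ the system reads
\begin{equation}\label{gl}
X_1'=i\vk(k_0X_1+X_2)+q_1,\qquad X_2'=i\vk(k_0X_2+\spp X_1)+q_2.
\end{equation}
A direct computation gives the two identities
\begin{align}
(|X_2|^2+\spp|X_1|^2)'&=\spp'|X_1|^2+2\re(q_2\bar X_2+\spp q_1\bar X_1),\label{virial}\\
(\bar X_1X_2)'&=i\vk(\spp|X_1|^2-|X_2|^2)+\bar q_1X_2+\bar X_1q_2.\label{equi}
\end{align}
We first show that $X_2$ is small. Integrating \eqref{virial} against $\chi$ gives
\[\|X_2\|_m^2\le C(\theta+\ep).\]
Integrating \eqref{equi} over $\R$ gives $\vk\|X_2\|^2\le C\theta\vk\|X_1\|^2+C$. Therefore
\[(\gamma+\vk^2)\|X_2\|^2\le C\theta+C(\gamma/\vk+\vk)\le C(\theta+\sqrt\ep).\]
The second equation of \eqref{gl} gives $\|X_2'\|\le C(\vk\|X_2\|+\theta+\sqrt\ep)$. Altogether,
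\[\tn{X_2}\le C(\sqrt\theta+\ep^{1/4}).\]
We also have $\tn{\spp X_1}\le C(\theta+\ep)$. Finally we integrate \eqref{virial} over $\R$ without a weight. Because $\spp'$ has a sign,
\[\|X_1\|_m^2\le C\big(\tn{X_2}+\tn{\spp X_1}\big)\le C(\sqrt\theta+\ep^{1/4}).\]
Choosing first $\theta$ and then $\delta$ small proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resolvent}]
For small $\sigma$ and $\delta$, Lemmas \ref{l3} and \ref{l4} contradict each other. So \eqref{contra} is impossible.
\end{proof}

\section{Proof of Theorem \ref{thmgen}}\label{gen}

\subsection{Proof of Proposition \ref{lin}}
Fix $\eta$. The energy estimates for symmetric hyperbolic-parabolic systems show that $A^0\Th_t=\cL\Th$ defines a strongly continuous semigroup on $H^j(\R)$ for $j=1,2,3$. As in Lemma \ref{l1}, the last term of \eqref{R} is absorbed by the dissipation of $P\Th$. Thus $H^3$ is a core for the generator on $H^1$.

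Since $[f]\le(1+\gamma^{-1/2})\|f\|_1$, Proposition \ref{resolvent} extends to the domain of the generator. It bounds the resolvent uniformly on each half plane $\re\la\ge\gamma_0>0$, wherever the resolvent exists. By continuation from large real $\la$, the resolvent exists for all $\re\la>0$. The Gearhart-Pr\"uss theorem \cite{Pr} shows that the semigroup has growth bound at most zero. We may therefore take Laplace transforms for every $\gamma>0$.

Let $\Th^0$ solve the damped parabolic system
\[A^0\Th^0_t+H^j\pa_j\Th^0+C_1m\Th^0=\Delta\Th^0,\qquad \Th^0(0)=\Th(0),\]
where $C_1$ is so large that $C_1m-\frac12(H^1)'\ge m$. Testing with $\Th^0$ bounds $\int_0^\infty(\|\na\Th^0\|^2+\|\Th^0\|_m^2)\,dt$ by $C\|\Th(0)\|^2$. Next write the system as $\Th_t^0-S\Delta\Th^0=F$ and test with $-\Delta\Th^0$. Then do the same for the first derivatives of $\Th^0$. We obtain
\begin{equation}\label{aux}
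\int_0^\infty\big(\|\na\Th^0\|_2^2+\|\Th^0\|_m^2\big)\,dt\le C\|\Th(0)\|_2^2.
\end{equation}

The difference $\Th^1=\Th-\Th^0$ vanishes at $t=0$ and solves
\[A^0\Th^1_t-\cL\Th^1=\mathcal F\Th^0,\qquad \mathcal F=C_1m-\Delta+B^{jk}\pa_j\pa_k-\cR.\]
By \eqref{R} and \eqref{dual}, $[\mathcal FX]\le C(\|\na X\|_2+\|X\|_m)$ for every $\gamma>0$. Apply Proposition \ref{resolvent} to the Laplace transform of $\Th^1$ and integrate over $\tau$. Plancherel's theorem and \eqref{aux} give
\[\int_0^\infty e^{-2\gamma t}\big(\|\na\Th^1\|^2+\|\Th^1\|_m^2\big)\,dt\le C\ep^{-2}\|\Th(0)\|_2^2.\]
Letting $\gamma\to0$ and adding \eqref{aux} completes the proof. \qed

\subsection{The nonlinear estimates}
In this subsection norms are taken over $\Omega$. The Sobolev constants are uniform in $L\ge1$. By (H1), $w=V(U)-V(\bU)$ solves the symmetric hyperbolic-parabolic system
\begin{equation}\label{w}
A^0(U)w_t+H^j(U)\pa_jw-B^{jk}\pa_j\pa_kw=-\big(H^1(U)-H^1(\bU)\big)V(\bU)'.
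\end{equation}
For small $u$, the norms of $u$ and $w$ in $L^2$ and in $H^\ell$ are equivalent. The standard local theory \cite{Ka} gives a unique solution with $w\in C([0,T];H^\ell)$ and $\na Pw\in L^2(0,T;H^\ell)$. It can be continued as long as $\|w\|_{H^\ell}$ stays small. By (H1) it satisfies the constraint, and hence \eqref{sys}. Put
\[M(T)=\sup_{[0,T]}\|u\|_{H^\ell}^2+\int_0^T\|u\|_{H^\ell}^2\,dt.\]

\begin{lemma}\label{low}
If $\delta$ and $M(T)$ are small, then $\int_0^T\|u\|_{L^2}^2\,dt\le C_\ep(M_0+M(T)^2)$.
\end{lemma}
\begin{proof}
For each $\eta$ we have $\|u\|=\|D(A^0\Th)\|\le C(\|\na\Th\|+\|\Th\|_m)$. Also $\|\Th(0)\|_{H^2}^2\le CM_0$ and
\[\|D^{-1}\dv N\|_{H^2}\le\|N\|_{H^2}\le C\|u\|_{H^\ell}^2.\]
Integrate, or sum, the estimate of Proposition \ref{lin} over $\eta$. Duhamel's formula for \eqref{Teq} and Minkowski's inequality then give
\[\Big(\int_0^T\|u\|_{L^2}^2\,dt\Big)^{1/2}\le C_\ep\Big(\sqrt{M_0}+\int_0^T\|u\|_{H^\ell}^2\,dt\Big).\qedhere\]
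\end{proof}

\begin{lemma}\label{high}
If $\delta$ and $M(T)$ are small, then $M(T)\le CM_0+C\int_0^T\|u\|_{L^2}^2\,dt$.
\end{lemma}
\begin{proof}
Let $\sigma=\delta+\sqrt{M(T)}$. Equation \eqref{w} gives
\[\|w_t\|_{H^{\ell-1}}\le C(\|w\|_{H^\ell}+\|\na Pw\|_{H^\ell}),\qquad \|w_t\|_{L^\infty}\le C\sigma.\]
For $|\alpha|\le\ell$, the commutators of $\pa^\alpha$ with $A^0(U)$ and $H^j(U)$ map $H^{\ell-1}$ to $L^2$ with norm $O(\sigma)$. So $\mathcal E_\ell=\sum_{|\alpha|\le\ell}\int A^0(U)\pa^\alpha w\cdot\pa^\alpha w$ satisfies
\begin{equation}\label{El}
\frac{d}{dt}\mathcal E_\ell+C^{-1}\|\na Pw\|_{H^\ell}^2\le C\sigma\|w\|_{H^\ell}^2.
\end{equation}
Moreover $F=A^0_*w_t+H^j_*\pa_jw$ obeys $\|F\|_{H^{\ell-1}}\le C(\sigma\|w\|_{H^\ell}+\|\na Pw\|_{H^\ell})$. In Fourier variables,
\[A^0_*\hat w_t+(i\xi_jH^j_*+|\xi|P)\hat w=\hat F+|\xi|P\hat w.\]
By (H2), the spectrum of $(A^0_*)^{-1}(i\xi_jH_*^j+P)$ has positive real part for $|\xi|=1$. The propagator is therefore bounded by $Ce^{-|\xi|t/C}$, and Young's inequality gives
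\[|\xi|^2\int_0^T|\hat w|^2\,dt\le C|\xi||\hat w(0)|^2+C\int_0^T\big(|\hat F|^2+|\xi|^2|P\hat w|^2\big)\,dt.\]
Multiply by $(1+|\xi|^2)^{\ell-1}$, integrate in $\xi$ and use \eqref{El}. We find
\[\sup_{[0,T]}\mathcal E_\ell+\int_0^T\|\na w\|_{H^{\ell-1}}^2\,dt\le CM_0+C\sigma\int_0^T\|w\|_{H^\ell}^2\,dt,\]
which proves the lemma for small $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgen}]
The two lemmas give $M(T)\le C_\ep(M_0+M(T)^2)$ as long as $M(T)$ is small. If $M_*$ is small, continuity in $T$ yields $M(T)\le2C_\ep M_0$ on the whole interval of existence. So the solution is global and the bound in \eqref{main} holds. Finally $\mathcal E_\ell$ is integrable in time, and $\frac d{dt}\mathcal E_\ell\le C\mathcal E_\ell$ by \eqref{El}. Hence $\mathcal E_\ell(t)\to0$.
\end{proof}

\section{Proof of Theorems \ref{thm3} and \ref{thm2}}\label{mhd}

By Section \ref{exist} it suffices to verify (H1)--(H4).

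\subsection{The structure of the MHD system}
Take
\[U=(\rho,\rho v,h),\qquad V=\Big(\int^\rho\frac{p'}{\rho}\,d\rho-\frac{|v|^2}2,\ v,\ h\Big),\qquad \Gamma^j\pa_jU=\dv h,\]
and, following Godunov \cite{God}, $\Phi=(0,h,v)$. Write a tangent vector as $X=(\dot\rho,\dot v,\dot h)$. Then
\begin{gather*}
\langle X,X\rangle:=SX\cdot X=c^2\dot\rho^2/\rho+\rho|\dot v|^2+|\dot h|^2,\\
(A(\xi)-v\cdot\xi)X=\Big(\rho\,\xi\cdot\dot v,\ \ \rho^{-1}\big[(c^2\dot\rho+h\cdot\dot h)\xi-(h\cdot\xi)\dot h\big],\ \ (\xi\cdot\dot v)h-(h\cdot\xi)\dot v\Big).
\end{gather*}
This map is symmetric for $\langle\cdot,\cdot\rangle$. The modified system gives $(\dv h)_t+\dv(v\dv h)=\nu\Delta\dv h$, so the constraint is preserved. We have $PSX=(\dot v,\dot h)$, and an eigenvector with $\dot v=\dot h=0$ has $\dot\rho\,\xi=0$. Thus (H1) and (H2) hold.

Let $\mathbf b=h/\sqrt\rho$. The eigenvalues of $A(\xi)$ are $v\cdot\xi$, the Alfv\'en roots $v\cdot\xi\pm\mathbf b\cdot\xi$ (only if $d=3$), and the four roots $v\cdot\xi-W$ with
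\begin{equation}\label{disp}
W^4-(b^2+c^2)|\xi|^2W^2+c^2(\mathbf b\cdot\xi)^2|\xi|^2=0.
\end{equation}
Let $c_s<c_f$ be the positive roots for $\xi=e_1$. By reflection and Galilean invariance we may assume that $h_1>0$, that $a=v_1-c_s$, and that $v=c_se_1$ at $U_*$. Then $a_*=0$ and
\[\fh(X)=c_s\langle X,X\rangle+2\dot v_1(c^2\dot\rho+h\cdot\dot h)-2h_1\dot v\cdot\dot h.\]

\begin{lemma}\label{cross}
If $\xi\neq0$, $h\cdot\xi=0$ and $c_s<\mathbf b_1$, then the eigenvalue $v\cdot\xi$ satisfies {\rm(a)} for $d=2$ and {\rm(b)} for $d=3$.
\end{lemma}
\begin{proof}
The eigenspace is $\cK=\{\xi\cdot\dot v=0,\ c^2\dot\rho+h\cdot\dot h=0\}$. On it, $\fh=c_s\langle X,X\rangle-2h_1\dot v\cdot\dot h$. If $\dot v$ is parallel to $h$, then with $\dot h_\parallel=\dot h\cdot h/|h|$,
\[\langle X,X\rangle\ge\rho|\dot v|^2+(1+b^2/c^2)\dot h_\parallel^2,\qquad\text{so}\qquad |2h_1\dot v\cdot\dot h|\le\frac{c\,\mathbf b_1}{\sqrt{b^2+c^2}}\langle X,X\rangle.\]
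Since $c_s=c\,\mathbf b_1/c_f$ and $c_f^2<b^2+c^2$, the form $\fh$ is positive on these vectors. This settles $d=2$.

For $d=3$, split off the plane on which $\dot\rho=0$ and $\dot v,\dot h$ are parallel to $\xi\times h$. Its orthogonal complement in $\cK$ is also $\fh$-orthogonal to it, and has $\dot v$ parallel to $h$. On the plane, $\fh$ has the eigenvalues $c_s\pm\mathbf b_1$ relative to $\langle\cdot,\cdot\rangle$. The only negative direction is $\dot v=\xi\times h$, $\dot h=\sqrt\rho\,\dot v$. This vector is an eigenvector for $v\cdot\xi-\mathbf b\cdot\xi$ at all nearby $(U,\xi)$, which proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Measure speeds in units of $c$ at $U_*$, so that $c=c_s=1<b$. The eigenvalues of $A^1$ are $0$, $1$, $2$ and the double eigenvalues $1\pm b$. So $a$ is simple, and $r$ is a multiple of $r_0=(\rho,-e_1,0)$. The derivatives of $v_1$, $c^2$ and $b^2$ along $r_0$ are $-1$, $g$ and $-b^2$. In particular $\na_Ua\cdot r_0=-(1+g/2)\neq0$.

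For $k\ne0$ put $W=k\zeta$ and $t^2=b^2/(1+b^2)$, with $t>0$. Then \eqref{disp} becomes
\begin{equation}\label{zeta}
\frac{|\eta|^2}{k^2}=\frac{(\zeta^2-1)(\zeta^2-b^2)}{(1+b^2)(\zeta^2-t^2)},\qquad \omega=k(1-\zeta).
\end{equation}
Near $\zeta=1$ this gives $a(U_*,1,\eta)=|\eta|^2/(2(b^2-1))+O(|\eta|^4)$. Hence (H3) holds.

We check (H4) for $\eta\neq0$. If $k=0$, the two fast roots are simple with $\pa_k\omega=1$, and the remaining eigenvalue is covered by Lemma \ref{cross}. Let $k\ne0$. Then \eqref{zeta} has one root $\zeta^2$ in $(t^2,1)$ and one in $(b^2,\infty)$, so all seven eigenvalues are simple. Three of them have $\pa_k\omega\in\{1,1\pm b\}$ and satisfy (a).

On the other four branches $\omega\neq0$, and for fixed $\eta$ the variable $\zeta$ is a local coordinate in place of $k$. From \eqref{zeta},
\begin{gather*}
\frac{d}{d\zeta}\log|\omega|=\frac{\Pi(\zeta)}{(\zeta^2-1)(\zeta^2-b^2)(\zeta^2-t^2)},\\
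\Pi(\zeta)=(\zeta^2-b^2)(\zeta^2-t^2)-(b^2-t^2)\zeta(\zeta^2-1).
\end{gather*}
At $-b,-1,-t,t,1,b,+\infty$ the quartic $\Pi$ has the signs $+,-,-,+,-,-,+$. It therefore has four simple roots, one in each of $(-b,-1)$, $(-t,t)$, $(t,1)$ and $(b,\infty)$. Only the last two, $\zeta_s$ and $\zeta_f$, lie in the admissible range. So there are two kinds of glancing waves, and $\pa_k^2\omega\ne0$ for both.

For states with $h$ parallel to $e_1$, \eqref{disp} reads $(b^2+c^2)\zeta^{-2}-b^2c^2\zeta^{-4}=k^2/|\xi|^2$, and $\omega=k(v_1-\zeta)$. Differentiating along $r_0$ at fixed $\xi$, we find
\[\na_U\omega\cdot r_0=-k\Big(1-\frac\zeta2\big(1-(1+g)\vartheta\big)\Big),\qquad \vartheta=\frac{\zeta^2-b^2}{(\zeta^2-b^2)+b^2(\zeta^2-1)}\in(0,1).\]
At $\zeta_s\in(0,1)$ the large bracket exceeds $1/2$. At $\zeta_f$ we have $\vartheta<1/(1+b^2)$. Also $\zeta_f>b^2$, because $\Pi(b^2)=-b^2t^2(b^2-1)<0$. If $b^2\ge g+3$, then
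\[\zeta_f\big(1-(1+g)\vartheta\big)>\frac{b^2(b^2-g)}{1+b^2}\ge\frac{3b^2}{1+b^2}>2,\]
so the bracket is negative. For fixed $g$, the bracket at $\zeta_f$ is thus a nonzero, real analytic and algebraic function of $b\in(1,\infty)$. Its zero set $\mathcal E$ is finite and lies in $(1,\sqrt{g+3})$. For $b\notin\mathcal E$, condition (c) holds at every glancing wave. \qed

\subsection{Proof of Theorem \ref{thm2}}
Fix $b\ne c$. Let $n(\vartheta)$ be the unit vector at angle $\vartheta$ from $h$, and let $e_1=n(\phi)$. We exclude the angles with $h_1h_2=0$. Then $0<c_s<\mathbf b_1$, and $a$ is simple. Its eigenvector $r$ does not depend on $g$. It has $\dot\rho\neq0$: otherwise the eigenvalue equations give successively $\dot v_1=\dot h_1=0$, $\dot h_2=0$ and $\dot v_2=0$.

For $\xi=|\xi|n(\vartheta)$, the roots of \eqref{disp} are $W=|\xi|w(\vartheta)$ with $w\in\{\pm w_f,\pm w_s\}$. Here $w_f>0$ is analytic, even and nonconstant, and $w_s=bc\cos\vartheta/w_f$. We have
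\[\na_\xi W=wn+w'n^\perp,\qquad \na^2_\xi W=|\xi|^{-1}(w+w'')\,n^\perp\otimes n^\perp.\]
None of the four functions $w$ is a linear combination of $\cos\vartheta$ and $\sin\vartheta$. Hence $w+w''$ has finitely many zeros $\vartheta_i$.

A wave is glancing exactly when
\begin{equation}\label{glance}
w_s(\phi)-(wn+w'n^\perp)(\vartheta)\cdot n(\phi)=0.
\end{equation}
For $\vartheta=\vartheta_i$, the left side is an analytic function of $\phi$. It is not identically zero, since $1+\pa_\phi^2$ maps it to $w_s+w_s''$. We exclude its finitely many zeros, and also the zeros of $w_s+w_s''$. Then the Hessian condition in (H3) holds, and $\pa_k^2\omega\ne0$ at every glancing wave with $\eta\neq0$. For fixed $\phi$, the left side of \eqref{glance} is a nonconstant analytic function of $\vartheta$. So there are only finitely many glancing directions.

The only multiple eigenvalue is the one in Lemma \ref{cross}. When $v\cdot\xi$ is simple, it has $\pa_k\omega=c_s\ne0$. It remains to secure $\na_U\omega\cdot r\ne0$ at the glancing waves and $\na_Ua\cdot r\ne0$.

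Each of these finitely many quantities is an affine function of $g$. Its slope is a nonzero multiple of $\dot\rho\,\pa W/\pa(c^2)$. By \eqref{disp}, $\pa W/\pa(c^2)$ vanishes at a simple root only if $W^2=(\mathbf b\cdot\xi)^2$. This forces $\xi$ to be parallel to $h$, with $\na_\xi W=\pm\mathbf b$. Such a wave has $\pa_k\omega=c_s\mp\mathbf b_1\ne0$, so it is neither glancing nor the wave $a$. All the slopes are therefore nonzero, and (H3) and (H4) hold for all but finitely many $g$. \qed

\end{document}
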